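\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\var}[1]{\Vert #1\Vert_{\mathrm{var}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Elementary proofs of two theorems on isometries of\\ infinite dimensional Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Lemmens, Roelands and Wortel describing the isometries of strictly convex Hilbert geometries and of simplices in arbitrary dimension. The first proof needs only linear algebra, and the second only Urysohn's lemma and compactness.
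\end{abstract}

\section{Introduction}

Hilbert's construction \cite{Hil} of a metric on a convex domain involves one line at a time, so it makes sense in any dimension. Let $\Omega$ be a nonempty convex subset of a real vector space, and assume that every line through two distinct points of $\Omega$ meets $\Omega$ in a bounded open segment. We call these segments \emph{chords}. If $x\neq y$ lie on the chord with end points $x'$ and $y'$, in the order $x',x,y,y'$, put
\[
\delta_H(x,y):=\log\left(\frac{|x'-y|}{|x'-x|}\,\frac{|y'-x|}{|y'-y|}\right),
\]
and put $\delta_H(x,x):=0$. The pair $(\Omega,\delta_H)$ is a \emph{Hilbert geometry}. It is \emph{strictly convex} if the open segment joining any two distinct end points of chords lies in $\Omega$.

In finite dimensions, the isometries of strictly convex domains and of simplices were treated by Busemann and Kelly \cite{BK} and de la Harpe \cite{dlH}, and the general case was settled by Walsh \cite{W1}. Lemmens, Roelands and Wortel \cite{LRW} removed the restriction on the dimension for these two classes of domains. Their description for simplices is the starting point of recent work of Kandi\'c and Roelands \cite{KR} on vector lattices. The aim of this paper is to give simpler proofs of both main theorems of \cite{LRW}, in their full generality.

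The paper is arranged as follows. Section \ref{sec:prelim} introduces the cone over a Hilbert geometry and describes its plane sections. In Section \ref{sec:strict} we prove the first theorem, \cite[Theorem 1.1]{LRW}. Isometries are not assumed to be surjective unless this is stated.

\begin{theorem}\label{thm:A}
Let $\Omega_1$ and $\Omega_2$ be Hilbert geometries, with $\Omega_2$ strictly convex. Then every isometry of $(\Omega_1,\delta_H)$ into $(\Omega_2,\delta_H)$ is a projective linear homomorphism.
\end{theorem}

Projective linear homomorphisms are recalled in Definition \ref{def:plh}. The proof in \cite{LRW} first extends the isometry continuously to the boundary. It then enlarges a partially defined linear map by one dimension, rechecks its positivity, and applies Zorn's lemma. In finite dimensions there is a short argument by Matveev and Troyanov \cite[Proposition 2.1]{MT}, which rests on the local fundamental theorem of projective geometry \cite{Shi}. We need none of these steps. The linear map is written down on the whole space at once, by normalising it at one point $u$ on every plane through $u$. It is then automatically bi-positive, and its additivity is a comparison of three coefficients.

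Section \ref{sec:simplex} concerns simplices. Let $K$ be a nonempty compact Hausdorff space, and let $\mu$ be a finite Borel measure on $K$ that is \emph{strictly positive}, meaning that every nonzero, nonnegative $f\in C(K)$ has positive integral. Write
\[
\Delta(K,\mu)^\circ:=\Big\{f\in C(K)\colon \min f>0,\ \int f\dd\mu=1\Big\}
\quad\text{and}\quad \overline{C(K)}:=C(K)/\R\mathbf{1}.
\]
The second theorem is \cite[Theorem 1.2]{LRW}.

\begin{theorem}\label{thm:B}
For $i=1,2$ let $\mu_i$ be a finite, strictly positive Borel measure on a compact Hausdorff space $K_i$. The surjective isometries $h\colon\Delta(K_1,\mu_1)^\circ\to\Delta(K_2,\mu_2)^\circ$ for $\delta_H$ are exactly the maps
\[
h(f)=\frac{g\cdot(f\circ\vartheta)^\eps}{\int g\cdot(f\circ\vartheta)^\eps\dd\mu_2},
\]
where $g\in C(K_2)$ is everywhere positive, $\eps\in\{-1,1\}$, and $\vartheta\colon K_2\to K_1$ is a homeomorphism. Moreover, for $|K|\geq3$,
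\[
\mathrm{Isom}(\Delta(K,\mu)^\circ,\delta_H)\cong\overline{C(K)}\rtimes(C_2\times\mathrm{Homeo}(K)),
\]
with $C_2=\{-1,1\}$.
\end{theorem}

Taking logarithms turns this into a statement about $\overline{C(K)}$ with the variation norm. In \cite{LRW} the isometry is made linear by the Mazur--Ulam theorem, the dual space is identified with a space of measures, and the extreme points of the dual ball are determined. The linear problem also appears in the theory of diameter preserving maps. There it was solved by Gy\H{o}ry and Moln\'ar \cite{GM} for first countable spaces, and in general by Cabello S\'anchez \cite{Cab} and by Gonz\'alez and Uspenskij \cite{GU}, who likewise found the extreme points of the dual ball. Our proof uses no duality and does not begin by proving linearity. One explicit function recovers the differences $g(s)-g(t)$ from distances, and compactness transfers them through the isometry.

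\begin{corollary}
The Hilbert geometries on $\Delta(K_1,\mu_1)^\circ$ and $\Delta(K_2,\mu_2)^\circ$ are isometric precisely when $K_1$ is homeomorphic to $K_2$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard and goes back to Birkhoff \cite{Bir}; we include the proofs. Let $\Omega$ be a Hilbert geometry in a vector space $Y$. Identify $\Omega$ with $\Omega\times\{1\}\subseteq Y\oplus\R$, let $X$ be its linear span, and let $\varphi\colon X\to\R$ be the last coordinate. Put
\[
C^\circ:=\{\lambda x\colon\lambda>0,\ x\in\Omega\}\quad\text{and}\quad C:=\{x\in X\colon x+C^\circ\subseteq C^\circ\}.
\]
Both sets are closed under addition and under multiplication by positive scalars. Also $C^\circ\subseteq C$ and $X=C^\circ-C^\circ$. For $x\in C^\circ$ we write $[x]:=x/\varphi(x)\in\Omega$. A \emph{plane} will always be a two-dimensional linear subspace.

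\begin{lemma}\label{lem:plane}
Let $P\subseteq X$ be a plane that meets $\Omega$.
\begin{enumerate}[(i)]
\item If $u\in C^\circ$ and $x\in X$, then $x+tu\in C^\circ$ for all large $t$.
\item The set $P\cap\Omega$ is a chord. If $p$ and $q$ are its end points, then
\[
P\cap C^\circ=\{\alpha p+\beta q\colon\alpha,\beta>0\}\quad\text{and}\quad P\cap C=\{\alpha p+\beta q\colon\alpha,\beta\geq0\}.
\]
\item The map $t\mapsto[e^tp+q]$ is an isometry of $\R$ onto $(P\cap\Omega,\delta_H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $x=y-z$ with $y,z\in C^\circ$. Since chords are open, $u-z/t\in C^\circ$ for large $t$. Then $x+tu=y+t(u-z/t)\in C^\circ$.

(ii) Take $u\in P\cap\Omega$ and $x\in P\setminus\R u$. By (i), $P\cap\Omega$ contains a second point $[x+tu]$. So it is a chord, and the first formula follows. If $x\in P\cap C$, then $x+\eps(p+q)\in C^\circ$ for all $\eps>0$, so the coordinates of $x$ are nonnegative. Conversely, if they are nonnegative and $y\in C^\circ$, then $x+y=(x+\eps u)+(y-\eps u)\in C^\circ$ for small $\eps>0$, by (i).

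(iii) The point $x=[e^tp+q]$ satisfies $|q-x|/|p-x|=e^t$. Insert this in the definition of $\delta_H$.
\end{proof}

By (ii), the nonzero elements of $C$ are the positive multiples of the points of $\Omega$ and of the end points of chords. Thus $C$ is the cone attached to $\Omega$ in \cite[Section 2]{LRW}. As $C+C^\circ\subseteq C^\circ$, strict convexity of $\Omega$ says that
\begin{equation}\label{eq:strict}
a+b\in C^\circ\quad\text{whenever $a,b\in C$ are linearly independent.}
\end{equation}

For $x,y\in C^\circ$ let $M(x/y):=\min\{\beta>0\colon\beta y-x\in C\}$. If $x=x_1p+x_2q$ and $y=y_1p+y_2q$ in the notation of the lemma, then $M(x/y)=\max\{x_1/y_1,x_2/y_2\}$. Hence (iii) gives Birkhoff's formula
\begin{equation}\label{eq:birkhoff}
\delta_H([x],[y])=\log\big(M(x/y)M(y/x)\big).
\end{equation}
Since $C$ is closed under addition, we also have $M(x/z)\leq M(x/y)M(y/z)$ for $x,y,z\in C^\circ$.

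When two Hilbert geometries $\Omega_1$ and $\Omega_2$ are given, we write $X_i$, $C_i$ and $C_i^\circ$ for the associated objects.

\begin{definition}\label{def:plh}
A map $T\colon X_1\to X_2$ is \emph{bi-positive} if $T^{-1}(C_2)=C_1$. A map $f\colon\Omega_1\to\Omega_2$ is a \emph{projective linear homomorphism} if there is a bi-positive linear map $T$ such that $Tx\in C_2^\circ$ and $f([x])=[Tx]$ for all $x\in C_1^\circ$.
\end{definition}

\section{Strictly convex Hilbert geometries}\label{sec:strict}

We say that $f\colon\Omega_1\to\Omega_2$ \emph{preserves collinearity} if it sends any three collinear points to collinear points. Strict convexity is used only in the first lemma, which is a case of the classical criterion for uniqueness of geodesics \cite[Proposition 2]{dlH}.

\begin{lemma}\label{lem:collinear}
If $\Omega_2$ is strictly convex, then every isometry $f\colon\Omega_1\to\Omega_2$ preserves collinearity.
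\end{lemma}

\begin{proof}
By Lemma \ref{lem:plane}(iii), the images of three collinear points can be labelled $x,y,z$ so that $\delta_H(x,z)=\delta_H(x,y)+\delta_H(y,z)$. By \eqref{eq:birkhoff}, the inequalities
\[
M(x/z)\leq M(x/y)M(y/z)\quad\text{and}\quad M(z/x)\leq M(z/y)M(y/x)
\]
are then equalities. Rescale $x$ and $z$ so that $M(x/y)=M(y/z)=1$. Then $y-x$ and $z-y$ lie in $C_2$, and $M(x/z)=1$. If $y-x$ and $z-y$ were linearly independent, \eqref{eq:strict} would give $z-x\in C_2^\circ$. Lemma \ref{lem:plane}(i) would then give $(1-\eps)z-x\in C_2^\circ$ for small $\eps>0$, contradicting $M(x/z)=1$. So $\Span\{x,y,z\}=\Span\{x,y-x,z-y\}$ has dimension at most two.
\end{proof}

The second lemma is the familiar fact that an isometry between chords is projective; compare \cite[p.~101]{dlH} and \cite[Lemma 3.2]{LRW}.

\begin{lemma}\label{lem:chord}
Let $f\colon\Omega_1\to\Omega_2$ be an isometry that preserves collinearity, and let $P\subseteq X_1$ be a plane that meets $\Omega_1$. Then there are a plane $Q\subseteq X_2$ and a linear bijection $S\colon P\to Q$ such that
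\[
S(P\cap C_1)=Q\cap C_2,\qquad S(P\cap C_1^\circ)=Q\cap C_2^\circ,
\]
and $f([x])=[Sx]$ for all $x\in P\cap C_1^\circ$. In particular, $f$ maps $P\cap\Omega_1$ onto $Q\cap\Omega_2$.
\end{lemma}

\begin{proof}
The chord $P\cap\Omega_1$ is mapped into a chord $Q\cap\Omega_2$. Let $p,q$ and $p',q'$ be the end points of these chords. In the parametrisations of Lemma \ref{lem:plane}(iii), $f$ becomes an isometry of $\R$ into $\R$, so it has the form $t\mapsto\pm t+c$. After interchanging $p'$ and $q'$ if necessary, the sign is $+$, that is,
\[
f([e^tp+q])=[e^{t+c}p'+q']\quad\text{for all }t\in\R.
\]
Put $Sp:=e^cp'$ and $Sq:=q'$, and apply Lemma \ref{lem:plane}(ii).
\end{proof}

Theorem \ref{thm:A} follows from Lemma \ref{lem:collinear} and the next result, which also contains \cite[Theorem 3.4]{LRW}.

\begin{theorem}\label{thm:glue}
A map $f\colon\Omega_1\to\Omega_2$ between Hilbert geometries is a projective linear homomorphism if and only if it is an isometry that preserves collinearity.
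\end{theorem}

\begin{proof}
A bi-positive linear map preserves $M$ and linear dependence, which gives the ``only if'' part.

For the converse, fix $u\in\Omega_1$ and put $v:=f(u)$. If $\Omega_1=\{u\}$, the map $tu\mapsto tv$ will do. Otherwise, for each plane $P\subseteq X_1$ through $u$ take the map $S_P$ of Lemma \ref{lem:chord}, multiplied by a positive scalar so that $S_Pu=v$. These planes cover $X_1$, and any two of them meet only in $\R u$. So the maps $S_P$ are the restrictions of a single map $T\colon X_1\to X_2$. By construction, $T$ is homogeneous and bi-positive, it satisfies $Tx\in C_2^\circ$ and $f([x])=[Tx]$ for $x\in C_1^\circ$, and
\begin{equation}\label{eq:shift}
T(x+su)=Tx+sv\quad\text{for all }x\in X_1,\ s\in\R.
\end{equation}
It remains to show, for $x,y\in X_1$, that
\[
r:=T(x+y)-Tx-Ty
\]
is zero. This is clear if $x,y,u$ are linearly dependent, since they then lie in a plane through $u$.

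Suppose that they are independent. Then $\Span\{x,u\}$ and $\Span\{y,u\}$ cut distinct chords from $\Omega_1$. The injective map $f$ sends these onto distinct chords of $\Omega_2$, so the planes $\Span\{Tx,v\}$ and $\Span\{Ty,v\}$ are distinct. Hence $Tx,Ty,v$ are linearly independent.

For all large $s$ and $t$, the vectors $x_s:=x+su$ and $y_t:=y+tu$ lie in $C_1^\circ$. The points $[x_s]$, $[y_t]$ and $[x_s+y_t]$ are collinear, and so are their images. Thus $T(x_s+y_t)$ is a linear combination of the independent vectors $Tx_s$ and $Ty_t$. By \eqref{eq:shift}, there are $\alpha,\beta\in\R$ with
\[
r=T(x_s+y_t)-Tx_s-Ty_t=\alpha Tx_s+\beta Ty_t=\alpha Tx+\beta Ty+(\alpha s+\beta t)v.
\]
The numbers $\alpha$, $\beta$ and $\alpha s+\beta t$ are the coordinates of $r$ with respect to $Tx,Ty,v$, so none of them depends on $s$ or $t$. This forces $\alpha=\beta=0$, and hence $r=0$.
\end{proof}

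\begin{remark}
Determining a vector by intersecting planes that contain it is an old device. It occurs in the usual proofs of the fundamental theorem of projective geometry, and in \cite[Proposition 3.3]{LRW}. The saving here comes from defining $T$ everywhere before proving that it is linear. Positivity then has to be checked only in planes, and no extension process is needed.
\end{remark}

\section{Infinite dimensional simplices}\label{sec:simplex}

For $s,t\in K$ and $f\in C(K)$ put
\[
\ell_{s,t}(f):=f(s)-f(t)\quad\text{and}\quad\var{f}:=\max f-\min f=\max_{s,t\in K}\ell_{s,t}(f).
\]
Both quantities depend only on the class of $f$ in $\overline{C(K)}$, on which $\var{\cdot}$ is a norm. We use the same letter for a function and its class.

We first recall the logarithmic model of the simplex \cite[Proposition 1.7]{Nus}. The difference of two distinct elements of $\Delta(K,\mu)^\circ$ has integral zero, so it takes both signs. Together with compactness of $K$, this shows that $\Delta(K,\mu)^\circ$ is a Hilbert geometry. Its cone $C$ can be identified with the cone of nonnegative functions in $C(K)$, so $M(f/g)=\max(f/g)$. By \eqref{eq:birkhoff},
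\begin{equation}\label{eq:log}
\delta_H(f,g)=\var{\log f-\log g}.
\end{equation}
Thus $\log$ is an isometry of $\Delta(K,\mu)^\circ$ onto $\overline{C(K)}$, with inverse $f\mapsto e^f/\int e^f\dd\mu$.

The following lemma expresses $\ell_{s,t}$, on any finite set, in terms of distances to two points $k$ and $-k$.

\begin{lemma}\label{lem:peak}
Let $s\neq t$ in $K$ and let $G\subseteq C(K)$ be finite. There exist $k\in C(K)$ and $N\geq0$ such that
\[
\var{k\pm g}=N\pm\ell_{s,t}(g)\quad\text{for all }g\in G.
\]
\end{lemma}

\begin{proof}
By Urysohn's lemma there is a continuous $w\colon K\to[0,1]$ with $w(s)=1$ and $w(t)=0$. Put
\[
\psi_s:=\sum_{g\in G}|g-g(s)|,\qquad\psi_t:=\sum_{g\in G}|g-g(t)|,\qquad N:=\max(\psi_s+\psi_t),
\]
and let $k:=w(N-\psi_s)+(1-w)\psi_t$. Then $\psi_t\leq k\leq N-\psi_s$, with $k(s)=N$ and $k(t)=0$. For $g\in G\cup(-G)$ it follows that
\[
g(t)\leq\psi_t+g\leq k+g\leq N-\psi_s+g\leq N+g(s).
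\]
The function $k+g$ attains the two outer bounds, at $t$ and at $s$.
\end{proof}

The next proposition replaces both the Mazur--Ulam theorem and the study of the dual ball. The idea of following a linear functional through a nonlinear isometry by means of distant points is found in Figiel \cite{Fig}, and in Walsh's proof of the Mazur--Ulam theorem by horofunctions \cite[Section 4]{W2}. The use of compactness to find a common peak point is familiar from proofs of the Banach--Stone theorem, as in \cite{Hol}.

\begin{proposition}\label{prop:pairs}
Let $T\colon\overline{C(K_1)}\to\overline{C(K_2)}$ be a surjective isometry, not assumed linear, with $T0=0$. For all $s\neq t$ in $K_2$ there exist $a\neq b$ in $K_1$ such that
\begin{equation}\label{eq:pairs}
\ell_{s,t}(Tf)=\ell_{a,b}(f)\quad\text{for all }f\in\overline{C(K_1)}.
\end{equation}
\end{proposition}

\begin{proof}
For each $f$, the pairs $(a,b)$ with $\ell_{s,t}(Tf)=\ell_{a,b}(f)$ form a closed subset of $K_1\times K_1$. By compactness, it is enough to find one pair that works for all $f$ in a given finite set $F$. We may assume that $0\in F$.

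Apply Lemma \ref{lem:peak} to representatives of $T(F)$, and let $f_\pm:=T^{-1}(\pm k)$. As $T0=0$, we have $\var{k}=N$, and so $\var{f_+-f_-}=2N$. Choose $a,b\in K_1$ with $\ell_{a,b}(f_+-f_-)=2N$. For $f\in F$,
\begin{align*}
\ell_{a,b}(f_+-f)&\leq\var{f_+-f}=\var{k-Tf}=N-\ell_{s,t}(Tf),\\
\ell_{a,b}(f-f_-)&\leq\var{f-f_-}=\var{k+Tf}=N+\ell_{s,t}(Tf).
\end{align*}
The left-hand sides add up to $2N$, as do the right-hand sides. So equality holds in both lines. Subtracting the second line for $0$ from the second line for $f$ gives $\ell_{a,b}(f)=\ell_{s,t}(Tf)$.

Finally, a pair satisfying \eqref{eq:pairs} has $a\neq b$, because $T$ is surjective and $\ell_{s,t}\neq0$.
\end{proof}

The remaining argument is combinatorial. Its first step is the counterpart of \cite[Lemma 4.3]{LRW}.

\begin{theorem}\label{thm:var}
The surjective isometries $T\colon\overline{C(K_1)}\to\overline{C(K_2)}$ are exactly the maps
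\[
Tf=g+\eps(f\circ\vartheta),
\]
where $g\in\overline{C(K_2)}$, $\eps\in\{-1,1\}$, and $\vartheta\colon K_2\to K_1$ is a homeomorphism.
\end{theorem}

\begin{proof}
Such maps are clearly surjective isometries. For the converse we may subtract $g:=T0$ and assume that $T0=0$. Fix $t\in K_2$. For each $s\neq t$, choose $a(s)\neq b(s)$ as in \eqref{eq:pairs}.

For any $s,s'\in K_2\setminus\{t\}$ we have $a(s)=a(s')$ or $b(s)=b(s')$. Otherwise the sets $\{a(s),b(s')\}$ and $\{a(s'),b(s)\}$ are disjoint, and some continuous $f\colon K_1\to[0,1]$ equals $1$ on the first and $0$ on the second. This gives the contradiction
\[
2=\ell_{s,t}(Tf)-\ell_{s',t}(Tf)=\ell_{s,s'}(Tf)\leq\var{Tf}=\var{f}=1.
\]
It follows that one of the maps $a$ and $b$ is constant. Indeed, suppose that $a(s)\neq a(s')$. Then $b(s)=b(s')$. For any $s''\neq t$, the point $a(s'')$ differs from $a(s)$ or from $a(s')$, so $b(s'')=b(s)$ as well.

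If $b$ has constant value $o\in K_1$, put $\eps:=1$ and $\vartheta:=a$ on $K_2\setminus\{t\}$. Otherwise $a$ has a constant value $o$, and we put $\eps:=-1$ and $\vartheta:=b$. In both cases set $\vartheta(t):=o$. (If $K_2=\{t\}$, take $o$ arbitrary.) Now \eqref{eq:pairs} reads
\[
\ell_{s,t}(Tf)=\eps\big(f(\vartheta(s))-f(o)\big)\quad\text{for all }s\in K_2,\ f\in C(K_1).
\]
So $f\circ\vartheta$ is continuous for every $f\in C(K_1)$, and $Tf=\eps(f\circ\vartheta)$ in $\overline{C(K_2)}$.

As $C(K_1)$ generates the topology of $K_1$, the map $\vartheta$ is continuous. It is injective because $T$ is surjective and $C(K_2)$ separates points. If it were not surjective, some nonconstant $f$ would vanish on the compact set $\vartheta(K_2)$, and $Tf=0=T0$ would contradict the injectivity of $T$. Hence $\vartheta$ is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The formula for $h$ is Theorem \ref{thm:var}, transported by \eqref{eq:log}.

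For the isometry group, let $C_2\times\mathrm{Homeo}(K)$ act on $\overline{C(K)}$ by $f\mapsto\eps(f\circ\vartheta^{-1})$. Sending $(g,\eps,\vartheta)$ to the map $f\mapsto g+\eps(f\circ\vartheta^{-1})$ defines a homomorphism from the semidirect product to the group of surjective isometries of $\overline{C(K)}$. It is onto by Theorem \ref{thm:var}. An element of its kernel has $g=0$ and
\[
\ell_{\vartheta(s),\vartheta(t)}=\eps\,\ell_{s,t}\quad\text{for all }s\neq t.
\]
By Urysohn's lemma, a nonzero functional $\ell_{a,b}$ determines the ordered pair $(a,b)$. So if $\eps=1$, then $\vartheta$ is the identity. If $\eps=-1$, then $\vartheta$ interchanges any two distinct points, which is impossible when $|K|\geq3$. The kernel is therefore trivial.
\end{proof}

\begin{remark}
The measures serve only to choose one function on each ray. For an arbitrary compact Hausdorff space $K$, the right-hand side of \eqref{eq:birkhoff} defines a metric on the rays of everywhere positive functions, and $\log$ identifies this metric space with $\overline{C(K)}$. So the same proof gives the version of Theorem \ref{thm:B} for rays, \cite[Theorem 4.7]{LRW}, whether or not $K$ carries a strictly positive measure.
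\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Bir} G. Birkhoff, Extensions of Jentzsch's theorem, \emph{Trans. Amer. Math. Soc.} \textbf{85} (1957), 219--227.

\bibitem{BK} H. Busemann and P. J. Kelly, \emph{Projective Geometry and Projective Metrics}, Academic Press, New York, 1953.

\bibitem{Cab} F. Cabello S\'anchez, Diameter preserving linear maps and isometries, \emph{Arch. Math. (Basel)} \textbf{73} (1999), 373--379.

\bibitem{Fig} T. Figiel, On nonlinear isometric embeddings of normed linear spaces, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{16} (1968), 185--188.

\bibitem{GU} F. Gonz\'alez and V. V. Uspenskij, On homomorphisms of groups of integer-valued functions, \emph{Extracta Math.} \textbf{14} (1999), 19--29.

\bibitem{GM} M. Gy\H{o}ry and L. Moln\'ar, Diameter preserving linear bijections of $C(X)$, \emph{Arch. Math. (Basel)} \textbf{71} (1998), 301--310.

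\bibitem{dlH} P. de la Harpe, On Hilbert's metric for simplices, in \emph{Geometric Group Theory, Vol. 1 (Sussex, 1991)}, London Math. Soc. Lecture Note Ser. 181, Cambridge Univ. Press, 1993, 97--119.

\bibitem{Hil} D. Hilbert, \"Uber die gerade Linie als k\"urzeste Verbindung zweier Punkte, \emph{Math. Ann.} \textbf{46} (1895), 91--96.

\bibitem{Hol} W. Holszty\'nski, Continuous mappings induced by isometries of spaces of continuous functions, \emph{Studia Math.} \textbf{26} (1966), 133--136.

\bibitem{KR} M. Kandi\'c and M. Roelands, Isometries for Hilbert's metric on vector lattices of continuous functions, arXiv:2611.20046 (2026).

\bibitem{LRW} B. Lemmens, M. Roelands and M. Wortel, Isometries of infinite dimensional Hilbert geometries, \emph{J. Topol. Anal.} \textbf{10} (2018), 941--959; arXiv:1405.4147.

\bibitem{MT} V. S. Matveev and M. Troyanov, Isometries of two dimensional Hilbert geometries, \emph{Enseign. Math.} \textbf{61} (2015), 453--460; arXiv:1409.5611.

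\bibitem{Nus} R. D. Nussbaum, Hilbert's projective metric and iterated nonlinear maps, \emph{Mem. Amer. Math. Soc.} \textbf{75} (1988), no. 391.

\bibitem{Shi} B. Shiffman, Synthetic projective geometry and Poincar\'e's theorem on automorphisms of the ball, \emph{Enseign. Math.} \textbf{41} (1995), 201--215.

\bibitem{W1} C. Walsh, Gauge-reversing maps on cones, and Hilbert and Thompson isometries, \emph{Geom. Topol.} \textbf{22} (2018), 55--104.

\bibitem{W2} C. Walsh, Hilbert and Thompson geometries isometric to infinite-dimensional Banach spaces, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{68} (2018), 1831--1877; arXiv:1610.07508.

\end{thebibliography}

\end{document}
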